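\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eref}[1]{(\ref{e.#1})}
\newcommand{\tref}[1]{Theorem \ref{t.#1}}
\newcommand{\lref}[1]{Lemma \ref{l.#1}}
\newcommand{\sref}[1]{Section \ref{s.#1}}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short route to facets in a lattice free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Feldman and Smart that the least supersolution of a lattice free boundary problem with convex data has a scaling limit, whose support is convex and has a facet in each rational direction. We also recover their formula for the Hamiltonian and their uniqueness theorem for the limit. The main point is that, in a convex ring, the subsolution inequality passes from the free boundary to every interior level set, where it holds classically. No regularity theory at the free boundary is needed.
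\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In this paper, we revisit a lattice model for a liquid drop spreading over a patterned surface. The model comes from the boundary sandpile of Aleksanyan-Shahgholian \cite{AS}. When the drop spreads from a convex set $W$, Feldman-Smart \cite{FS} showed that its large scale shape is governed by
\begin{equation}
  \label{e.pde}
  \begin{cases}
    L u = 0 & \mbox{in } \{ u > 0 \} \setminus \overline W \\
    H(\nabla u) = 1 & \mbox{on } \partial \{ u > 0 \} \\
    u = 1 & \mbox{on } \overline W.
  \end{cases}
\end{equation}
Here $L$ is the Laplacian on $\R^d$ and $H$ is an explicit Hamiltonian that jumps at every rational direction. The jumps produce facets. They also make it hard to compare two solutions whose free boundaries touch. We give a proof in which that situation never has to be analyzed.

\subsection{The lattice problem}

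Throughout, $d \geq 2$ and $W \subseteq \R^d$ is non-empty, open, bounded, and convex. Write $\Delta u(x) = \sum_{|e| = 1} (u(x+e) - u(x))$ for the Laplacian on $\Z^d$, and call $u : \Z^d \to [0,\infty)$ \emph{stable} if
\begin{equation*}
  \Delta u \leq \id_{\{ u = 0 \}}.
\end{equation*}
For $h > 1$, the \emph{least supersolution} $u_h$ is the least stable function with $u_h \geq h$ on $\Z^d \cap h \overline W$. Imposing the constraint on $\Z^d \cap hW$ instead changes nothing below. We rescale by setting $\bar u_h(x) = h^{-1} u_h(\lfloor h x \rfloor)$.

The Hamiltonian is defined by $H(0) = 0$ and, for $p \in \R^d \setminus \{ 0 \}$, by $H(p) = \Delta u(0)$, where $u : \Z^d \to \R$ is the unique solution of
\begin{equation}
  \label{e.halfspace}
  \begin{cases}
    \Delta u = 0 & \mbox{on } \{ p \cdot x > 0 \} \\
    u = 0 & \mbox{on } \{ p \cdot x \leq 0 \} \\
    u - p \cdot x \mbox{ is bounded} & \mbox{on } \{ p \cdot x > 0 \}.
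  \end{cases}
\end{equation}

\subsection{Main results}

The three theorems below are due to Feldman-Smart. Our contribution is the proof. The first theorem evaluates the Hamiltonian.

\begin{theorem}
  \label{t.formula}
  Let $S(\theta) = \log ( 1 - \frac1d \sum_{j=1}^d \cos \theta_j )$ and let $\hat S : \Z^d \to \R$ be its Fourier coefficients. For every $p \in \R^d \setminus \{ 0 \}$,
  \begin{equation*}
    H(p)^2 = 2d \, |p|^2 \exp \Bigg( \sum_{q \in \Z^d : \ p \cdot q = 0} \hat S(q) \Bigg).
  \end{equation*}
\end{theorem}

The second is the main theorem. A unit vector is \emph{rational} if it is a multiple of an element of $\Z^d$. A bounded open convex set $K$ has a \emph{facet} in direction $\nu$ if the set of minimizers of $\nu \cdot x$ over $\overline K$ has dimension $d-1$. The set $W$ is \emph{inner regular} if, for some $r > 0$, each point of $\partial W$ lies on the boundary of a ball of radius $r$ contained in $W$.

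\begin{theorem}
  \label{t.main}
  As $h \to \infty$, the functions $\bar u_h$ converge uniformly on $\R^d$ to some $u \in C_c(\R^d)$. The set $\{ u > 0 \}$ is convex and has a facet in each rational direction. If $W$ is inner regular, then $u \in C^{0,1}_c(\R^d)$.
\end{theorem}

The third identifies the limit. Its terms are defined in Sections \ref{s.viscosity} and \ref{s.equation}.

\begin{theorem}
  \label{t.unique}
  The limit $u$ is a supersolution and a subsolution of \eref{pde}. No other function is both a supersolution and a weakened subsolution.
\end{theorem}

\begin{remark}
  Our statements differ from Theorems 1.1 and 1.2 of the arXiv version of \cite{FS} in two places. First, $S$ is printed there with a plus sign, although the computation there yields the minus sign used here. Second, inner regularity is left out of Theorem 1.2 there, but is assumed throughout its proof. We need it only for the Lipschitz bound, which can fail without it. Indeed, if $W \subseteq \R^2$ is a square, then near a corner $1 - u$ is positive and harmonic in a sector of angle $3\pi/2$ and vanishes on its sides. Along the bisector it therefore grows like the distance to the power $2/3$.

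  The further results of \cite[Theorem 1.3]{FS} for non-convex data are not treated here.
\end{remark}

\subsection{Comparison in convex rings}

The proof in \cite{FS} constructs a convex solution by Perron's method and compares it with a subsequential limit of the $\bar u_h$. The hard case is when a supersolution touches the convex solution on part of a facet. This is handled using sup and inf convolutions, boundary expansions of harmonic functions, concavity of the gradient along facets, and an argument of Alexandroff-Bakelman-Pucci type. Feldman \cite{F} applied this theory to periodic media. Feldman-Po\v{z}\'ar \cite{FP} later gave another proof of the convex comparison principle for the continuum problem. These are the closest works to ours.

We argue as follows. Let $u^*$ and $u_*$ be the upper and lower limits of the $\bar u_h$, let $K$ be the interior of the convex hull of $\{ u^* > 0 \}$, and let $w \geq u^*$ be the harmonic potential of the ring $K \setminus \overline W$. The maximum of $w$ over the hyperplane $\{ \nu \cdot x = s \}$ is a convex function of $s$ until the hyperplane reaches $W$. The minimality of $u_h$ forces this function to leave zero with slope at least $1/H(\nu)$. Since the superlevel sets of $w$ are convex, every point of the ring realizes such a maximum. Hence $H(\nabla w) \geq 1$ \emph{throughout the ring}. This makes $w$ a classical barrier, and we obtain $u^* \leq w \leq u_*$. Existence, convergence, and convexity follow at once. We use none of the tools listed above, no discrete Lipschitz estimate, and no continuity or approximation of $H$. The only outside result beyond textbook material is the Gabriel-Lewis theorem on harmonic functions in a fixed convex ring, a form of which is also used in \cite{FS}.

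Several ingredients are known from the Bernoulli problem with a continuous boundary condition. Passing to the convex hull and dilating is a familiar route to convexity, see Henrot-Shahgholian \cite{HS}. The dilation argument is usually attributed to Lavrent'ev. Bianchini-Salani \cite[Sections 4 and 5]{BS}, building on work of Henrot and Shahgholian, showed that $|\nabla w|$ increases with the level among points with a common normal, and used this to compare an interior level set with a free boundary. \lref{ring} is an elementary form of that monotonicity. Our observation is that, because it keeps the normal exactly fixed, it is unaffected by the jumps of $H$.

The idea that jumps create facets is due to Caffarelli-Lee \cite{CL}. Our proof of it combines a blow-up, as in \cite[Section 3]{FS}, with a family of translated test functions like the one used for planar comparison in \cite[Section 5]{FS}. It produces a disk in the facet directly. The use of upper and lower limits in place of compactness follows Barles-Souganidis \cite{BSo}.

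\subsection{Ladder heights}

In \cite{FS}, the Hamiltonian is computed at rational slopes from the roots of a polynomial and a contour integral, and then extended by approximation. We observe that $H(p)/2d$ is the mean weak ladder height of a one dimensional random walk. \tref{formula} is then the symmetric case of a formula of Spitzer \cite{Sp}. We include the classical Wiener-Hopf proof, see Feller \cite[Chapter XVIII]{Fe}, which treats all slopes together.

\subsection{Outline}

\sref{hamiltonian} computes $H$ and shows that it jumps at rational directions. \sref{viscosity} proves comparison and the existence of facets in the continuum. \sref{scaling} passes to the limit from the lattice and completes the proof of \tref{main}. \sref{equation} is needed only for \tref{unique}.

\section{The Hamiltonian}
\label{s.hamiltonian}

\subsection{Half-space solutions}

Let $X_n$ be simple random walk on $\Z^d$ with $X_0 = 0$. Fix $p \neq 0$ and put $Y_n = p \cdot X_n$. This is a non-degenerate symmetric walk with bounded steps, so the times
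\begin{equation*}
  \tau_a = \min \{ n \geq 0 : a + Y_n \leq 0 \} \quad (a \in \R)
  \qquad \mbox{and} \qquad
  \tau = \min \{ n \geq 1 : Y_n \leq 0 \}
\end{equation*}
are almost surely finite. Define $f_p(a) = - \E Y_{\tau_a}$. Evidently
\begin{equation}
  \label{e.fbounds}
  f_p(a) = 0 \quad \mbox{for } a \leq 0
  \qquad \mbox{and} \qquad
  a \leq f_p(a) \leq a + |p| \quad \mbox{for } a > 0.
\end{equation}

\begin{lemma}
  \label{l.halfspace}
  The unique solution of \eref{halfspace} is $f_p(p \cdot x)$, and
  \begin{equation}
    \label{e.ladder}
    H(p) = \sum_{|e| = 1} f_p(p \cdot e) = - 2d \, \E Y_\tau.
  \end{equation}
  Moreover, the following hold.
  \begin{enumerate}
  \item[$(i)$] For every $c \in \R$, the function $g(x) = f_p(p \cdot x + c)$ satisfies $\Delta g \leq H(p) \id_{\{ g = 0 \}}$.
  \item[$(ii)$] If $v \geq \max \{ 0, p \cdot x \}$ on $\Z^d$ and $\Delta v \leq 0$ on $\{ p \cdot x > 0 \}$, then $v \geq f_p(p \cdot x)$.
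  \end{enumerate}
\end{lemma}

\begin{proof}
  Conditioning on the first step and using $\E Y_1 = 0$ gives
  \begin{equation*}
    f_p(a) = \E f_p(a + Y_1) \quad \mbox{for } a > 0
    \qquad \mbox{and} \qquad
    - \E Y_\tau = \E f_p(Y_1).
  \end{equation*}
  Thus $f_p(p \cdot x)$ solves \eref{halfspace} and \eref{ladder} holds. The difference of two solutions is bounded, and so vanishes by optional stopping.

  If $a \leq b$, then either $\tau_a = \tau_b$ or $Y_{\tau_a} > -b \geq Y_{\tau_b}$. Hence $f_p$ is non-decreasing. In $(i)$, we have $\Delta g(x) = 0$ when $p \cdot x + c > 0$. Otherwise $g(x) = 0$ and $\Delta g(x) \leq \sum_e f_p(p \cdot e) = H(p)$.

  In $(ii)$, the function $v - p \cdot x$ is non-negative, and superharmonic in the half-space. With $a = p \cdot x$, optional stopping gives
  \begin{equation*}
    v(x) - a \geq \E [ v(x + X_{\tau_a}) - a - Y_{\tau_a} ] \geq f_p(a) - a. \qedhere
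  \end{equation*}
\end{proof}

From \eref{halfspace}, \eref{fbounds}, and \eref{ladder}, we read off
\begin{equation}
  \label{e.Hbasic}
  H(tp) = t H(p) \quad \mbox{for } t > 0 \qquad \mbox{and} \qquad H(p) \geq |p|.
\end{equation}

\subsection{The formula}

We first interpret the sum in \tref{formula}. Let $\chi(\theta) = \frac1d \sum_j \cos \theta_j$, so that $\chi(\theta)^n = \E e^{i \theta \cdot X_n}$. The series $S = - \sum_{n \geq 1} \chi^n / n$ is dominated by the integrable function $-\log(1 - |\chi|)$. Therefore
\begin{equation*}
  \hat S(q) = \frac{1}{(2\pi)^d} \int_{[-\pi,\pi]^d} S(\theta) e^{-i q \cdot \theta} \,d\theta = - \sum_{n \geq 1} \frac{\P(X_n = q)}{n} < 0
\end{equation*}
and
\begin{equation}
  \label{e.G}
  G(p) := - \sum_{p \cdot q = 0} \hat S(q) = \sum_{n \geq 1} \frac{\P(p \cdot X_n = 0)}{n}.
\end{equation}
The last series converges uniformly in $p \neq 0$. To see this, choose $j$ with $p_j \neq 0$, and condition on everything but the signs of the $N$ steps among the first $n$ that are parallel to $e_j$. The event $p \cdot X_n = 0$ prescribes the sum of these signs. As $N$ is binomial with parameters $n$ and $1/d$, we get
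\begin{equation*}
  \P(p \cdot X_n = 0) \leq C \, \E [ (N+1)^{-1/2} ] \leq C \, \E [ (N+1)^{-1} ]^{1/2} \leq C \sqrt{d/n}.
\end{equation*}

\begin{proof}[Proof of \tref{formula}]
  For $t \in \R$ and $|z| < 1$, set
  \begin{equation*}
    A = \sum_{n \geq 0} z^n \E [ e^{itY_n} ; \tau > n ]
    \qquad \mbox{and} \qquad
    B = \sum_{n \geq 1} z^n \E [ e^{itY_n} ; \tau = n ].
  \end{equation*}
  The $n$th step is independent of $\{ \tau > n-1 \}$, so $A + B = 1 + z \chi(tp) A$. That is, $1 - B = (1 - z \chi(tp)) A$. Taking logarithms as power series in $z$,
  \begin{equation*}
    \log (1 - B) = \log A - \sum_{n \geq 1} \frac{z^n}{n} \E e^{itY_n}.
  \end{equation*}
  Each coefficient is a finite combination of the linearly independent functions $t \mapsto e^{i \lambda t}$. Only frequencies $\lambda \leq 0$ occur in $\log(1-B)$, and only frequencies $\lambda > 0$ occur in $\log A$. Hence
  \begin{equation*}
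    \log (1 - B) = - \sum_{n \geq 1} \frac{z^n}{n} \E [ e^{itY_n} ; Y_n \leq 0 ].
  \end{equation*}
  Since $|B| \leq |z|$, both sides are analytic in $|z| < 1$. For $z \in (0,1)$, add the complex conjugate and use the symmetry of $Y_n$ to get
  \begin{equation*}
    \log |1 - B|^2 = \log (1 - z \chi(tp)) - \sum_{n \geq 1} \frac{z^n}{n} \P(Y_n = 0).
  \end{equation*}
  Exponentiating and sending $z \to 1$ yields
  \begin{equation*}
    |1 - \E e^{itY_\tau}|^2 = (1 - \chi(tp)) e^{-G(p)}.
  \end{equation*}
  Divide by $t^2$ and send $t \to 0$. As $Y_\tau$ is bounded, we find $(\E Y_\tau)^2 = (2d)^{-1} |p|^2 e^{-G(p)}$. Now use \eref{ladder}.
\end{proof}

\subsection{Jumps at rational slopes}

The facets come from the following consequence of the formula.

\begin{lemma}
  \label{l.jump}
  If $\nu$ is a rational unit vector, then there is an $\eta > 0$ such that $H(p) \geq (1 + \eta) H(\nu)$ whenever $|p - \nu| < \eta$ and $p \notin \R \nu$.
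\end{lemma}

\begin{proof}
  Otherwise there are $p_k \notin \R \nu$ with $p_k \to \nu$ and $\limsup H(p_k) \leq H(\nu)$. The hyperplane $\nu^\perp$ has a basis of integer vectors. Along a subsequence, one such basis vector $q$ satisfies $p_k \cdot q \neq 0$ for all $k$. For fixed $n$, the variable $X_n$ takes finitely many values, so
  \begin{equation*}
    \P(p_k \cdot X_n = 0) \leq \P(\nu \cdot X_n = 0) - \P(X_n = q) \quad \mbox{for large } k.
  \end{equation*}
  The uniform convergence of \eref{G} gives $\limsup G(p_k) \leq G(\nu) + \hat S(q) < G(\nu)$. By \tref{formula}, $\liminf H(p_k) > H(\nu)$, a contradiction.
\end{proof}

\section{Viscosity Solutions}
\label{s.viscosity}

\subsection{Definitions}

We use the usual test for supersolutions. For subsolutions, we ask only for a condition on half-spaces, which is easy to check on the lattice.

\begin{definition}
  A \emph{supersolution} is a lower semicontinuous $u : \R^d \to [0,\infty)$ with $u \geq 1$ on $W$ and the following property. If $u(x) < 1$, $\varphi$ is smooth near $x$, $u - \varphi$ has a local minimum at $x$, and $L \varphi(x) > 0$, then
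  \begin{equation*}
    u(x) = 0 \quad \mbox{and} \quad H(\nabla \varphi(x)) \leq 1.
  \end{equation*}
\end{definition}

\begin{definition}
  A \emph{planar subsolution} is a compactly supported, upper semicontinuous $v : \R^d \to [0,1]$ that equals $1$ on $\overline W$, is subharmonic in $\R^d \setminus \overline W$, and satisfies
  \begin{equation}
    \label{e.cut}
    v \leq t \ \mbox{ on } \{ \nu \cdot x \leq s \}
    \quad \Longrightarrow \quad
    v = 0 \ \mbox{ on } \{ \nu \cdot x < s - t H(\nu) \}
  \end{equation}
  for all unit vectors $\nu$, all $s \in \R$, and all $t \in [0,1)$.
\end{definition}

A \emph{convex ring} is a pair $(A,K)$ of non-empty bounded open convex sets with $\overline A \subseteq K$. Its \emph{potential} $w_{A,K} \in C_c(\R^d)$ equals $1$ on $\overline A$, vanishes outside $K$, and is harmonic in $K \setminus \overline A$. It exists because $K \setminus \overline A$ satisfies the exterior cone condition. It takes values in $(0,1)$ on $K \setminus \overline A$, and it is subharmonic in $\R^d \setminus \overline A$ and superharmonic in $K$. We quote the following classical fact.

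\begin{theorem}[Gabriel \cite{G}, Lewis \cite{L}]
  \label{t.lewis}
  For every convex ring $(A,K)$ and every $t \in (0,1)$, the set $\{ w_{A,K} > t \}$ is convex.
\end{theorem}

\subsection{Convex ring lemmas}

Let $w = w_{A,K}$. For a unit vector $\nu$, write
\begin{equation*}
  a_\nu = \inf_{x \in K} \nu \cdot x, \qquad b_\nu = \inf_{x \in A} \nu \cdot x, \qquad m_\nu(s) = \max_{\nu \cdot x = s} w(x).
\end{equation*}
Then $a_\nu < b_\nu$, $m_\nu = 0$ on $(-\infty,a_\nu]$, and $m_\nu(b_\nu) = 1$. The first lemma is the heart of the proof. It bounds the gradient at an interior point using the supporting hyperplanes with the same normal.

\begin{lemma}
  \label{l.ring}
  Each $m_\nu$ is convex, and hence non-decreasing, on $(-\infty, b_\nu]$. For every $x \in K \setminus \overline A$, there is a unit vector $\nu$ such that $w \leq w(x)$ on $\{ y : \nu \cdot y \leq \nu \cdot x \}$, $\nabla w(x) = |\nabla w(x)| \nu$, and
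  \begin{equation}
    \label{e.chords}
    0 < \frac{w(x)}{\nu \cdot x - a_\nu} \leq |\nabla w(x)| \leq \frac{1 - w(x)}{b_\nu - \nu \cdot x}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $s_1 < s_2 \leq b_\nu$, and let $\ell$ be the affine function that agrees with $m_\nu$ at $s_1$ and $s_2$. In the slab $\{ s_1 < \nu \cdot y < s_2 \}$, the function $w$ is subharmonic. It is at most $\ell(\nu \cdot y)$ on the boundary of the slab and at all its points with $|y|$ large. The maximum principle gives $m_\nu \leq \ell$ on $[s_1,s_2]$, which proves convexity.

  Now let $t = w(x)$. By \tref{lewis}, there is a unit vector $\nu$ such that the open set $\{ w > t \}$ lies in $\{ \nu \cdot y > s \}$, where $s = \nu \cdot x$. Then $a_\nu < s < b_\nu$ and $m_\nu(s) = t$. Since $x$ maximizes $w$ over $\{ \nu \cdot y = s \}$, we have $\nabla w(x) = c \nu$ for some $c \in \R$. Since $w(x + r \nu) \leq m_\nu(s + r)$ with equality at $r = 0$, the number $c$ lies between the left and right derivatives of $m_\nu$ at $s$. By convexity, it lies between the slopes of the chords over $[a_\nu, s]$ and $[s, b_\nu]$. This is \eref{chords}.
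\end{proof}

The second lemma says that a potential which is steep everywhere is a barrier.

\begin{lemma}
  \label{l.slide}
  If $(A,K)$ is a convex ring, $A \subseteq W$, and $H(\nabla w_{A,K}) \geq 1$ in $K \setminus \overline A$, then $w_{A,K} \leq u$ for every supersolution $u$.
\end{lemma}

\begin{proof}
  Translate so that $0 \in A$ and write $w = w_{A,K}$. Fix $\ep \in (0,1)$ and put
  \begin{equation*}
    \varphi_\lambda(x) = w(x/\lambda) + \ep w(x/\lambda)^2 - 2 \ep \quad \mbox{for } \lambda \in (0,1).
  \end{equation*}
  We have $\varphi_\lambda \leq 1 - \ep$ everywhere and $\varphi_\lambda < 0$ outside $\lambda K$. Thus $\varphi_\lambda < u$ when $\lambda$ is so small that $\lambda K \subseteq W$. It is enough to prove $\varphi_\lambda < u$ for all $\lambda \in (0,1)$, since we may then send $\lambda \to 1$ and $\ep \to 0$.

  If this fails, then by lower semicontinuity there is a least $\lambda \in (0,1)$ for which it fails. For this $\lambda$, we have $\varphi_\lambda \leq u$, with equality at some $x$. Since $0 \leq \varphi_\lambda(x) = u(x) < 1$, the point $x$ lies in $\lambda K$ and outside $W \supseteq \lambda \overline A$. Hence $y = x/\lambda \in K \setminus \overline A$, the function $\varphi_\lambda$ is smooth near $x$, and
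  \begin{equation*}
    L \varphi_\lambda(x) = \frac{2 \ep}{\lambda^2} |\nabla w(y)|^2 > 0,
    \qquad
    H(\nabla \varphi_\lambda(x)) = \frac{1 + 2 \ep w(y)}{\lambda} H(\nabla w(y)) > 1.
  \end{equation*}
  This is impossible for a supersolution.
\end{proof}

Small annuli are always steep, so supersolutions spread beyond $W$.

\begin{lemma}
  \label{l.positive}
  Every supersolution $u$ is positive in a neighborhood of $\overline W$.
\end{lemma}

\begin{proof}
  Translate so that $B_r \subseteq W$ and $\overline W \subseteq B_R$. For $y \in \overline W$ and $\ep \in (0,1)$, let $A$ and $K$ be the balls of radii $\ep r$ and $\ep R$ centered at $(1 - \ep) y$. Then $y \in K$ and, by convexity, $A \subseteq W$. The potential is radial, and by scaling $|\nabla w_{A,K}| \geq 1$ in $K \setminus \overline A$ when $\ep$ is small. By \eref{Hbasic} and \lref{slide}, $u(y) > 0$. Finally, $\{ u > 0 \}$ is open.
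\end{proof}

\subsection{Comparison}

We can now place a potential between any planar subsolution that spreads beyond $W$ and any supersolution.

\begin{theorem}
  \label{t.comparison}
  Let $v$ be a planar subsolution that is positive in a neighborhood of $\overline W$. Let $K$ be the interior of the convex hull of $\{ v > 0 \}$ and let $w = w_{W,K}$. Then
  \begin{equation}
    \label{e.steep}
    H(\nabla w) \geq 1 \quad \mbox{in } K \setminus \overline W,
  \end{equation}
  and $v \leq w \leq u$ for every supersolution $u$.
\end{theorem}

\begin{proof}
  Translate so that $0 \in W$. For $\lambda > 1$, the function $v$ vanishes outside $\lambda K$, so the maximum principle in $\lambda K \setminus \lambda \overline W$ gives $v(x) \leq w(x/\lambda)$. Thus $v \leq w$.

  Let $x \in K \setminus \overline W$ and take $\nu$ from \lref{ring}. We have $v \leq w \leq w(x)$ on $\{ y : \nu \cdot y \leq \nu \cdot x \}$. By \eref{cut} and the definition of $K$,
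  \begin{equation*}
    \nu \cdot x - a_\nu \leq w(x) H(\nu).
  \end{equation*}
  Now \eref{chords} gives $H(\nabla w(x)) = |\nabla w(x)| H(\nu) \geq 1$, and \lref{slide} gives $w \leq u$.
\end{proof}

\subsection{Facets}

In a rational direction $\nu$, the solution is somewhere too steep for all nearby directions. We blow up there and touch from below. The jump of $H$ forces the normal at every contact point to be exactly $\nu$.

\begin{theorem}
  \label{t.facets}
  If $(W,K)$ is a convex ring and $u = w_{W,K}$ is both a supersolution and a planar subsolution, then $K$ has a facet in each rational direction $\nu$.
\end{theorem}

\begin{proof}
  Step 1.
  We find a linear blow-up. Drop the subscript from $a_\nu$, $b_\nu$, $m_\nu$, and let $0 < r < b - a$. By \lref{ring}, $u \leq m(a+r) < 1$ on $\{ \nu \cdot x \leq a + r \}$, so \eref{cut} gives $r \leq m(a+r) H(\nu)$. By convexity, the limit
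  \begin{equation*}
    \alpha = \lim_{r \to 0} r^{-1} m(a+r) \geq 1/H(\nu)
  \end{equation*}
  exists and is finite. Choose $x_r$ with $\nu \cdot x_r = a$ and $u(x_r + r \nu) = m(a + r)$, and put
  \begin{equation*}
    v_r(y) = r^{-1} u(x_r + r y), \qquad K_r = \{ v_r > 0 \}, \qquad \ell(y) = \alpha \max \{ 0, \nu \cdot y \}.
  \end{equation*}
  As $r \to 0$, we have $v_r(\nu) \to \ell(\nu)$ and, locally uniformly,
  \begin{equation}
    \label{e.upper}
    0 \leq v_r(y) \leq r^{-1} m(a + r \nu \cdot y) = \ell(y) + o(1).
  \end{equation}
  On any bounded set, once $r$ is small, $v_r$ is subharmonic, and harmonic where positive. We claim that $v_r \to \ell$ locally uniformly in $\R^d$.

  Suppose $\nu \cdot z > 0$ and $v_r(z) \to \ell(z)$. Let $B$ be the open ball with center $z$ and radius $\nu \cdot z$. The mean of $v_r$ over $B$ is at least $v_r(z)$, and the mean of $\ell$ is $\ell(z)$. With \eref{upper}, this gives $v_r \to \ell$ in $L^1(B)$, and so $|B \setminus K_r| \to 0$. A convex set that omits a point omits half of every ball centered there. Thus $K_r$ eventually contains any given compact subset of $B$, and interior estimates for harmonic functions give $v_r \to \ell$ locally uniformly in $B$.

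  Starting from $z = \nu$, finitely many such steps reach any point of $\{ \nu \cdot y > 0 \}$. Hence the convergence is locally uniform in this open half-space, and \eref{upper} extends it to $\R^d$.

  Step 2.
  We touch from below. Take $\eta$ from \lref{jump} and fix $\beta \in (0,\alpha)$ with $\beta (1 + \eta) H(\nu) > 1$. For $\xi$ in the disk $D = \{ \xi \in \nu^\perp : |\xi| \leq 1 \}$, let
  \begin{equation*}
    \varphi_\xi(y) = \beta \, \nu \cdot y + (d+1) (\nu \cdot y)^2 - |y - \xi|^2.
  \end{equation*}
  Then $L \varphi_\xi = 2$ and, with $\rho = \min \{ \beta, \alpha - \beta \} / (d+1)$,
  \begin{equation*}
    \ell(y) - \varphi_\xi(y) \geq |y - \xi|^2 \quad \mbox{on } \overline B_\rho(\xi).
  \end{equation*}
  Let $y_\xi$ minimize $v_r - \varphi_\xi$ over $\overline B_\rho(\xi)$. Since $v_r(\xi) = \varphi_\xi(\xi) = 0$, we have $|y_\xi - \xi|^2 \leq (\ell - v_r)(y_\xi)$. By Step 1, $y_\xi \to \xi$ as $r \to 0$, and so
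  \begin{equation*}
    p_\xi := \nabla \varphi_\xi(y_\xi) = (\beta + 2(d+1) \nu \cdot y_\xi) \nu - 2 (y_\xi - \xi) \to \beta \nu,
  \end{equation*}
  both uniformly in $\xi \in D$. Fix $r$ so small that, for all $\xi \in D$, we have $|y_\xi - \xi| < \rho$, $|p_\xi - \beta \nu| < \beta \min \{ \eta, 1 \}$, and $u(x_r + r y_\xi) < 1$. The supersolution property, rescaled, gives $y_\xi \notin K_r$ and $H(p_\xi) \leq 1$. By \lref{jump} and the choice of $\beta$, the vector $p_\xi$ must be a positive multiple of $\nu$. In particular, $y_\xi - \xi \in \R \nu$.

  Step 3.
  We locate the contact points. Near $y_\xi$, we have $v_r \geq \varphi_\xi - \varphi_\xi(y_\xi)$. So, whenever $\nu \cdot e > 0$, the point $y_\xi + \ep e$ lies in $K_r$ for small $\ep > 0$. Thus $y_\xi \in \partial K_r$, and a hyperplane supporting $K_r$ at $y_\xi$ can only have inward normal $\nu$. Therefore $\nu \cdot y_\xi = \inf_{K_r} \nu \cdot y = 0$, and so $y_\xi = \xi$. We conclude that $\overline K \cap \{ \nu \cdot x = a \}$ contains the disk $x_r + r D$.
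\end{proof}

\section{Scaling Limit}
\label{s.scaling}

\subsection{Upper and lower limits}

The infimum $u$ of a non-empty family of stable functions is stable. Indeed, each member $v$ satisfies
\begin{equation*}
  \sum_{|e| = 1} u(x+e) \leq \sum_{|e| = 1} v(x+e) \leq 2d \, v(x) + \id_{\{ u = 0 \}}(x).
\end{equation*}
The constant $h$ is stable, and so is $\max \{ 0, k \pm x_j \}$ for $k \in \Z$. It follows that $u_h$ exists, that $0 \leq \bar u_h \leq 1$, and that the $\bar u_h$ are supported in a fixed bounded set. Moreover,
\begin{equation}
  \label{e.subharmonic}
  \Delta u_h \geq 0 \quad \mbox{on } \Z^d \setminus h \overline W,
\end{equation}
since otherwise $u_h$ could be lowered slightly at one site.

Define
\begin{equation*}
  u^*(x) = \limsup_{h \to \infty, \ y \to x} \bar u_h(y)
  \qquad \mbox{and} \qquad
  u_*(x) = \liminf_{h \to \infty, \ y \to x} \bar u_h(y).
\end{equation*}
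These functions are upper and lower semicontinuous, respectively. They have compact support, equal $1$ on $W$, and satisfy $0 \leq u_* \leq u^* \leq 1$.

We transfer test functions to the lattice in the usual way. Suppose $\varphi$ is smooth and $x$ is the only minimizer of $u_* - \varphi$ in $\overline B_\rho(x)$. Choose scales $h_n \to \infty$ that realize the lower limit at $x$, put $\varphi_n(y) = h_n \varphi(y/h_n)$, and let $x_n$ minimize $u_{h_n} - \varphi_n$ over $\Z^d \cap h_n \overline B_\rho(x)$. Every limit point of $x_n/h_n$ minimizes $u_* - \varphi$, and we obtain
\begin{equation}
  \label{e.transfer}
  x_n / h_n \to x, \qquad u_{h_n}(x_n) / h_n \to u_*(x), \qquad h_n \Delta \varphi_n(x_n) \to L \varphi(x).
\end{equation}
The same applies to maxima of $u^* - \varphi$. Any local extremum can be made strict by adding $\pm |y - x|^4$ to $\varphi$.

\subsection{The lower limit}

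The supersolution property comes from the minimality of the half-space solutions.

\begin{lemma}
  \label{l.lower}
  The function $u_*$ is a supersolution.
\end{lemma}

\begin{proof}
  Suppose that $u_* - \varphi$ has a strict local minimum at $x$ and $L \varphi(x) > 0$. With $x_n$ as in \eref{transfer}, we have $\Delta u_{h_n}(x_n) \geq \Delta \varphi_n(x_n) > 0$ for large $n$. Stability forces $u_{h_n}(x_n) = 0$, and so $u_*(x) = 0$.

  We may assume $p = \nabla \varphi(x) \neq 0$. The functions $v_n(y) = u_{h_n}(x_n + y)$ vanish at $0$ and, by stability, satisfy $v_n(y + e) \leq 2d \, v_n(y) + 1$ for $|e| = 1$. Thus a subsequence converges pointwise to some $v : \Z^d \to [0,\infty)$. For fixed $y$ and large $n$,
  \begin{equation*}
    v_n(y) \geq \varphi_n(x_n + y) - \varphi_n(x_n) = p \cdot y + o(1).
  \end{equation*}
  Hence $v \geq \max \{ 0, p \cdot y \}$. Stability then gives $\Delta v \leq 0$ on $\{ p \cdot y > 0 \}$ and $\Delta v(0) \leq 1$. By \lref{halfspace}$(ii)$,
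  \begin{equation*}
    H(p) = \sum_{|e| = 1} f_p(p \cdot e) \leq \sum_{|e| = 1} v(e) = \Delta v(0) \leq 1. \qedhere
  \end{equation*}
\end{proof}

\subsection{The upper limit}

The subsolution property comes from the minimality of $u_h$.

\begin{lemma}
  \label{l.upper}
  The function $u^*$ is a planar subsolution.
\end{lemma}

\begin{proof}
  By upper semicontinuity, $u^* = 1$ on $\overline W$. If $u^* - \varphi$ has a strict local maximum at $x \notin \overline W$, then \eref{subharmonic} and the analogue of \eref{transfer} give $L \varphi(x) \geq 0$. Thus $u^*$ is subharmonic outside $\overline W$.

  Suppose that $u^* \leq t < 1$ on $\{ \nu \cdot x \leq s \}$. This half-space misses $\overline W$. Fix $t' > t$. Since the supports of the $\bar u_h$ are uniformly bounded, for all large $h$ we have
  \begin{equation*}
    u_h \leq h t' \quad \mbox{on } \{ \nu \cdot x \leq hs + 1 \}.
  \end{equation*}
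  Let $p = \nu / H(\nu)$, so that $H(p) = 1$, and let
  \begin{equation*}
    g(x) = f_p \left( h t' + \frac{\nu \cdot x - hs}{H(\nu)} \right).
  \end{equation*}
  By \lref{halfspace}$(i)$, $g$ is stable. By \eref{fbounds}, $g \geq h t' \geq u_h$ on $\{ hs < \nu \cdot x \leq hs + 1 \}$.

  Define $v = \min \{ u_h, g \}$ on $\{ \nu \cdot x \leq hs \}$ and $v = u_h$ elsewhere. Then $v \leq u_h$ everywhere and $v \leq g$ on $\{ \nu \cdot x \leq hs + 1 \}$. At a site where $v = u_h$, we therefore have $\Delta v \leq \Delta u_h$. At any other site, $v = g$ and $\Delta v \leq \Delta g$. Hence $v$ is stable. As $v = u_h$ on $h \overline W$, minimality gives $v = u_h$ everywhere. Thus $u_h \leq g = 0$ on $\{ \nu \cdot x \leq h (s - t' H(\nu)) \}$. Sending $h \to \infty$ and then $t' \to t$ proves \eref{cut}.
\end{proof}

\subsection{Convergence}

It remains to put the pieces together.

\begin{proof}[Proof of \tref{main}]
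  By Lemmas \ref{l.lower} and \ref{l.positive}, $u^* \geq u_* > 0$ near $\overline W$. By \lref{upper} and \tref{comparison}, there is a convex ring $(W,K)$ with
  \begin{equation*}
    u^* \leq w_{W,K} \leq u_* \leq u^*.
  \end{equation*}
  So both limits equal the continuous function $u = w_{W,K}$. As the supports are uniformly bounded, this means that $\bar u_h \to u$ uniformly. The set $\{ u > 0 \} = K$ is convex, and \tref{facets} provides the facets.

  Suppose now that $W$ is inner regular with radius $r$, and choose $\delta > 0$ with $W + B_\delta \subseteq K$. For each ball $B_r(z) \subseteq W$, the maximum principle gives $u \geq w_{B_r(z), B_{r + \delta}(z)}$. Hence $u \geq 1 - C \dist(\cdot, W)$, where $C$ is the Lipschitz constant of these radial potentials. Let $x \in K \setminus \overline W$ and take $\nu$ from \lref{ring}. The half-space $\{ y : \nu \cdot y \leq \nu \cdot x \}$, on which $u \leq u(x)$, contains a point at distance $b_\nu - \nu \cdot x$ from $W$. Thus $1 - u(x) \leq C (b_\nu - \nu \cdot x)$, and \eref{chords} gives $|\nabla u(x)| \leq C$. Since $u$ is continuous, and constant on $\overline W$ and on $\R^d \setminus K$, it is Lipschitz.
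\end{proof}

\section{The Limiting Equation}
\label{s.equation}

\subsection{Other notions of subsolution}

We recall the notions of \cite{FS}, with test functions localized to an open set. Let $v \in C_c(\R^d)$ be non-negative and equal to $1$ on $\overline W$. A smooth $\varphi$ \emph{touches $v$ from above} in an open set $U \subseteq \R^d \setminus \overline W$ if $\varphi \geq v$ on $U \cap \overline{\{ v > 0 \}}$ and the subset where equality holds, called the contact set, is non-empty and compact.

\begin{definition}
  Such a function $v$ is a \emph{subsolution} if each $\varphi$ that touches it from above has a contact point $x$ at which either $L \varphi(x) \geq 0$, or
  \begin{equation*}
    v(x) = 0 \quad \mbox{and} \quad \limsup_{y \to x} H(\nabla \varphi(y)) \geq 1.
  \end{equation*}
  For a \emph{weakened subsolution}, the inequality involving $H$ is required only when all values of $\nabla \varphi$ are parallel.
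\end{definition}

\begin{lemma}
  \label{l.weakened}
  Every weakened subsolution $v$ is a planar subsolution.
\end{lemma}

\begin{proof}
  The definition makes $v$ subharmonic in $\{ v > 0 \} \setminus \overline W$. Being non-negative, it is subharmonic in $\R^d \setminus \overline W$, and so $v \leq 1$. Suppose \eref{cut} fails, so that $v \leq t < 1$ on $\Pi = \{ \nu \cdot x \leq s \}$ while $v(y) > 0$ at a point with $\nu \cdot y < s - t H(\nu)$. Let
  \begin{equation*}
    g(r) = t + \ep + (1 - \ep) \frac{r - s}{H(\nu)} - \ep^2 (r - s)^2.
  \end{equation*}
  For small $\ep > 0$, we have $g(\nu \cdot y) < 0$, and $0 < g'(\nu \cdot x) < 1/H(\nu)$ on the support of $v$. The maximum $c$ of $v - g(\nu \cdot x)$ over $\Pi \cap \overline{\{ v > 0 \}}$ is positive, so it is not attained on $\partial \Pi$. Thus $\varphi = g(\nu \cdot x) + c$ touches $v$ from above in the interior of $\Pi$. Its gradients are parallel and $L \varphi < 0$. Near the contact set, $H(\nabla \varphi) = g'(\nu \cdot x) H(\nu)$ is continuous and less than $1$. This is a contradiction.
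\end{proof}

\subsection{Identification of the limit}

Uniqueness now follows from comparison, and the full subsolution property follows from \eref{steep}.

\begin{proof}[Proof of \tref{unique}]
  We know that $u = w_{W,K}$ is a supersolution and a planar subsolution. If $v$ is a supersolution and a weakened subsolution, then \lref{positive}, \lref{weakened}, and \tref{comparison} give both $v \leq u$ and $u \leq v$.

  Let $\varphi$ touch $u$ from above in $U$, and suppose $L \varphi < 0$ on the contact set $Z$. Choose an open $V \supseteq Z$, with compact closure in $U$, on which $L \varphi < 0$. For small $t > 0$, let $x_t$ maximize $u - \varphi$ over $\overline V \cap \{ u \geq t \}$. The maximum tends to $0$ as $t \to 0$, so $x_t \to x \in Z$ along a sequence, and eventually $x_t \in V$. Since $u - \varphi$ is strictly subharmonic in $V \cap K$, we must have $u(x_t) = t$. Hence $u(x) = 0$. Since $\nabla u(x_t) \neq 0$, the Lagrange condition gives $\nabla \varphi(x_t) = (1 + \mu_t) \nabla u(x_t)$ with $\mu_t \geq 0$. By \eref{steep}, $H(\nabla \varphi(x_t)) \geq 1$. Therefore $u$ is a subsolution.
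\end{proof}

\end{document}
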